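\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=29mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\qf}{\mathfrak q}
\newcommand{\kb}{\overline\kappa}
\newcommand{\Sb}{\overline S}
\newcommand{\dd}{\,\mathrm d}

\title[Lattice Hardy--Sobolev--Maz'ya extremals]{Extremals for the lattice Hardy--Sobolev--Maz'ya inequality: existence and failure by dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ji and Sheng left open whether the best constant in the Hardy--Sobolev--Maz'ya inequality on $\Z^n\times\Z^m$ is attained when it lies strictly between zero and the lattice Sobolev constant. We prove that it is attained for all but finitely many such pairs $(m,n)$, but not for all of them. In codimension $m=1$, an extremal exists precisely when $n\ge3$. In codimension three, an extremal exists for $n\ge4$, whereas for $n=1$ the best constant equals its Euclidean value $\pi$ and is not attained. An estimate on the Fourier cube converts lattice potentials into Euclidean ones with an explicit error. It identifies the Euclidean constant as the threshold for loss of compactness. The value $\pi$ follows because the integrated defect of the lattice Hardy weight absorbs this error.
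\end{abstract}

\maketitle

\section{Introduction}

A sharp Hardy inequality can leave part of the energy unused. When the singular set is a plane of positive dimension, Maz'ya \cite{Mazya} showed that this part controls the critical Sobolev norm. Whether the best constant is attained depends on the dimension. In a half-space it is attained from dimension four onwards \cite{TT}, but not in dimension three \cite{BFL}.

Ji and Sheng \cite{JS} recently studied the same inequality on the integer lattice. They found the dimensions in which the best constant is positive, and they proved nonattainment when it equals the lattice Sobolev constant. The existence of an extremal in all other cases was left open \cite[Remark~1.5]{JS}. The obstacle is that a minimizing sequence may spread over more and more sites, and there are no dilations to bring it back.

We show that both outcomes occur. A related picture appears in Lizama's treatment of the linear Hardy inequality on the positive lattice \cite{LizamaPos}. There the Euclidean coefficient is only a threshold for loss of compactness, and the sign of an integrated defect decides whether the lattice falls below it. We take a similar threshold view of the nonlinear quotient.

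\subsection{The problem and the main result}

Let $m,n\ge1$, $N=m+n\ge3$ and $q=2N/(N-2)$. Write $z=(x,y)\in\Z^n\times\Z^m$ and $\Sigma=\Z^n\times\{0\}$. All functions are real, and $C_c$ denotes finite support. On a lattice of any dimension, put
\[
 \E(u)=\sum_z\sum_j|u(z+e_j)-u(z)|^2,\qquad
 \Delta u(z)=\sum_{z'\sim z}\bigl(u(z')-u(z)\bigr).
\]
Let $c_m$ be the best constant in $\E(f)\ge c_m\sum_{y\ne0}f(y)^2/|y|^2$ for $f\in C_c(\Z^m\setminus\{0\})$. It equals $(m-2)^2/4$ for $m\le8$ and is smaller for $m\ge9$; see \cite{AlpayThree,AlpayLow,LizamaSharp} for $m\ge3$. Define
\[
 \Q(u)=\E(u)-c_m\sum_{z\notin\Sigma}\frac{u(z)^2}{|y|^2},\qquad
 \kb_{m,n}=\inf_{0\ne u\in C_c(\Z^N\setminus\Sigma)}\frac{\Q(u)}{\|u\|_q^2}.
\]
Let $\Sb_N$ be the infimum of $\E(u)/\|u\|_q^2$ over $C_c(\Z^N)\setminus\{0\}$. We use the following results from \cite[Theorems~1.1, 1.2, 1.4, Corollary~1.3 and Lemma~2.1]{JS}.
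\begin{itemize}
\item[(A)] One has $\kb_{m,n}>0$ if and only if $m\le8$, or $m=9$ and $n\ge14$. In that case the completion $\HH$ of $C_c(\Z^N\setminus\Sigma)$ in the norm $\Q^{1/2}$ embeds in $\ell^q$.
\item[(B)] If $m=2$ or $(m,n)=(1,2)$, then $\kb_{m,n}=\Sb_N$ and the infimum is not attained in $\HH$. In all other cases $\kb_{m,n}<\Sb_N$.
\end{itemize}
Attainment always refers to $\HH$.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item[(i)] The constant $\kb_{1,n}$ is attained if and only if $n\ge3$.
\item[(ii)] The constant $\kb_{m,n}$ is attained if $3\le m\le8$ and $n\ge(m-1)^2$. It is also attained if $m=9$ and $n$ is sufficiently large.
\item[(iii)] One has $\kb_{3,1}=\pi$, and this constant is not attained.
\end{enumerate}
\end{theorem}

Thus the condition $0<\kb_{m,n}<\Sb_N$ gives an extremal with finitely many exceptions, and at least one exception exists. In (i), the new assertion is existence. The theorem does not list all the exceptions. The finitely many pairs it leaves undecided are recorded in Section~\ref{sec:further}.

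\subsection{The threshold and the defect}

Write $\zeta=(\xi,\eta)\in\R^n\times\R^m$. The Euclidean counterparts of $\Q$ and $\kb_{m,n}$ are
\[
 \qf[U]=\int_{\R^N}\Bigl(|\nabla U|^2-\frac{(m-2)^2}{4}\frac{U^2}{|\eta|^2}\Bigr)\dd\zeta,
 \qquad
 \kappa_{m,n}=\inf_{0\ne U\in C_c^\infty(\{\eta\ne0\})}\frac{\qf[U]}{\|U\|_q^2}.
\]
Call a sequence in $C_c(\Z^N\setminus\Sigma)$ \emph{spreading} if $\|u_j\|_q=1$ and $\|u_j\|_\infty\to0$. Let $\kappa^\infty_{m,n}$ be the infimum of $\liminf_j\Q(u_j)$ over such sequences.

\begin{theorem}\label{thm:threshold}
Let $m\in\{1,3,4,\dots,8\}$ and $N\ge4$. Then
\[
 \kb_{m,n}\le\kappa^\infty_{m,n}=\kappa_{m,n}.
\]
If the inequality is strict, $\kb_{m,n}$ is attained by a nonnegative function.
\end{theorem}

In the ranges where we prove existence, a function supported on $2N+1$ sites already lies below the threshold. Part (iii) instead requires a lower bound for every function. Passing from the lattice to Euclidean space increases a potential $W$ by $W^2/(6-W)$. On the other hand, the lattice Hardy weight has less mass on any set than the Euclidean weight has on a ball of equal volume. For $(m,n)=(3,1)$ we prove that this defect dominates the increase at every radius.

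\subsection{Related work and contribution}

Hua and Li \cite{HuaLi} obtained extremals for supercritical Sobolev inequalities on $\Z^N$. He and Ji \cite{HeJi} proved that $\Sb_N$ lies below the Euclidean Sobolev constant and is attained. Garay and Novoa \cite{GN} found positive solutions of the lattice Lane--Emden equation slightly below the critical exponent. These results concern the energy without a Hardy term.

For $m=1$, Ji and Sheng proposed proving $\kappa^\infty_{1,n}\ge\kappa_{1,n}$ by a ground-state transformation and interpolation. They noted that $\kb_{1,n}<\kappa_{1,n}$ would then exclude spreading. We establish both inequalities, the first by a different argument that also covers $3\le m\le8$.

Recovering compactness from a strict inequality is the method of Aubin \cite{Aubin} and Brezis--Nirenberg \cite{BN}. The use of the Fourier cube and of an integrated defect has a parallel in \cite{LizamaPos} and follows \cite{LizamaFull}, although our estimates differ from the identities proved there. The spline formulas in Section~\ref{sec:cube} are classical \cite{Schoenberg}. The kernel comparison in codimension one follows the duality argument of \cite{BFL}.

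Section~\ref{sec:cube} proves the comparison on the Fourier cube, and Section~\ref{sec:threshold} proves Theorem~\ref{thm:threshold}. Section~\ref{sec:existence} treats the dimensions with an extremal. Section~\ref{sec:four} computes $\kb_{3,1}$.

\section{A comparison on the Fourier cube}\label{sec:cube}

We extend lattice functions by quadratic splines. The extension saves energy, and the saving pays for the difference between the function and the cell averages of its extension.

\subsection{The spline estimate}

Let $\square=[-\frac12,\frac12]^d$ and $\Lambda(t)=(1-|t|)_+$. For $u\in C_c(\Z^d)$, set
\begin{equation}\label{eq:spline}
 Iu(\zeta)=\sum_zu(z)\prod_j\Lambda(\zeta_j-z_j),\qquad
 U=\mathbf 1_\square*Iu,\qquad p(z)=\int_{z+\square}U\dd\zeta.
\end{equation}
The function $U$ is $C^1$ and compactly supported. Both $U$ and $p$ are local averages of $u$. Jensen's inequality gives $|p(z)|^s\le\int_{z+\square}|U|^s$ for $s\ge1$. Hence, for any $q>2$,
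\begin{equation}\label{eq:norm}
 \|u\|_q\le\|U\|_q+(2\|u\|_\infty)^{1-2/q}\|u-p\|_2^{2/q}.
\end{equation}

\begin{lemma}\label{lem:spline}
For every $u\in C_c(\Z^d)$,
\[
 \int_{\R^d}|\nabla U|^2\dd\zeta+6\|u-p\|_2^2\le\E(u).
\]
\end{lemma}

\begin{proof}
Give $[-\pi,\pi]^d$ the normalized measure, and let $\widehat u$ be the Fourier series of $u$. Put
\[
 a_j=4\sin^2\frac{\theta_j}2,\qquad a=\sum_ja_j,\qquad \Pi=\prod_j\Bigl(1-\frac{a_j}6\Bigr).
\]
Then $\E(u)=\int a|\widehat u|^2$. The function $\Lambda*\Lambda$ equals $2/3$ at $0$ and $1/6$ at $\pm1$, and it vanishes at the other integers. Therefore
\[
 \|Iu\|_2^2=\int\Pi|\widehat u|^2,\qquad \widehat p=\Pi\widehat u.
\]
The derivative $\partial_jU$ is an average of translates of $I(u(\cdot+e_j)-u)$. It follows that $\|\partial_jU\|_2^2\le\int a_j\Pi|\widehat u|^2$. Since $0\le1-\Pi\le a/6$,
\[
 \E(u)-\|\nabla U\|_2^2\ge\int a(1-\Pi)|\widehat u|^2
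 \ge6\int(1-\Pi)^2|\widehat u|^2=6\|u-p\|_2^2.\qedhere
\]
\end{proof}

\subsection{Transfer of potentials}

For $0\le W<b$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:scalar}
 Ws^2\le\frac{bW}{b-W}\,t^2+b(s-t)^2\qquad(s,t\in\R).
\end{equation}
Write $f^\square$ for the step function equal to $f(z)$ on $z+\square$. Let
\[
 S_d=\pi d(d-2)\bigl(\Gamma(d/2)/\Gamma(d)\bigr)^{2/d}
\]
be the Euclidean Sobolev constant \cite{Aubin,Talenti}. In particular, $S_4=8\pi/\sqrt6$.

\begin{corollary}\label{cor:transfer}
If $0\le W<6$ on $\Z^d$, then
\begin{equation}\label{eq:transfer}
 \E(u)-\sum Wu^2\ge\int|\nabla U|^2-\int\Bigl(W+\frac{W^2}{6-W}\Bigr)^{\square}U^2.
\end{equation}
If $d=4$ and $0\le V\in\ell^2$, then
\begin{equation}\label{eq:fourbound}
 \sum Vu^2\le\Bigl(\frac{\|V\|_2}{S_4}+\frac{\|V\|_\infty}6\Bigr)\E(u).
\end{equation}
\end{corollary}

\begin{proof}
For \eqref{eq:transfer}, combine Lemma~\ref{lem:spline}, \eqref{eq:scalar} with $b=6$, and Jensen's inequality. For \eqref{eq:fourbound}, the bound $\|p\|_4^2\le\|\nabla U\|_2^2/S_4$ gives
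\[
 \|V^{1/2}u\|_2\le(\|V\|_2/S_4)^{1/2}\|\nabla U\|_2+\|V\|_\infty^{1/2}\|u-p\|_2.
\]
Now apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:spline}.
\end{proof}

\section{The Euclidean threshold and attainment}\label{sec:threshold}

A spreading sequence can be cut off near $\Sigma$ at small cost. Far from $\Sigma$, the spline estimate applies with a negligible error. We first prove the remainder estimate that pays for the cutoff.

\subsection{A logarithmic remainder}

For $m\in\{1,3,\dots,8\}$, the sharp lattice Hardy inequality has an everywhere positive remainder. That is, there is $\rho>0$ on $\Z^m\setminus\{0\}$ such that
\begin{equation}\label{eq:remainder}
 \E(f)-c_m\sum\frac{f^2}{|y|^2}\ge\sum\rho f^2\qquad\bigl(f\in C_c(\Z^m\setminus\{0\})\bigr).
\end{equation}
See \cite{KPP} for $m=1$ and \cite[Proposition~2.1]{LizamaFull} for $3\le m\le8$.

\begin{lemma}\label{lem:log}
For these $m$ there is $c>0$ such that, for all $u\in C_c(\Z^N\setminus\Sigma)$,
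\[
 \Q(u)\ge c\sum_{z\notin\Sigma}\frac{u(z)^2}{|y|^2\log^2(2|y|)}.
\]
\end{lemma}

\begin{proof}
It suffices to consider functions $f$ of $y$ alone. Let $H=-\Delta-c_m|y|^{-2}$. Set $h(0)=0$, $h=1$ for $1\le|y|<2$, and
\[
 h(y)=|y|^{-(m-2)/2}(\log|y|)^{1/2}\qquad(|y|\ge2).
\]
Taylor's formula gives $Hh/h=(4|y|^2\log^2|y|)^{-1}+O(|y|^{-4})$. The ground-state inequality $\langle Hf,f\rangle\ge\sum(Hh/h)f^2$ thus gives the desired bound, up to a multiple of the sum of $f^2$ over a fixed finite set. By \eqref{eq:remainder}, that sum is at most a multiple of $\langle Hf,f\rangle$.
\end{proof}

\subsection{The energy of spreading sequences}

\begin{proposition}\label{prop:spread}
For $m\in\{1,3,\dots,8\}$, one has $\kappa^\infty_{m,n}=\kappa_{m,n}$.
\end{proposition}

\begin{proof}
For $0\ne U\in C_c^\infty(\{\eta\ne0\})$, the normalized samples $U(z/j)$ form a spreading sequence. By convergence of Riemann sums, their quotients tend to that of $U$. Hence $\kappa^\infty_{m,n}\le\kappa_{m,n}$.

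Conversely, let $(u_j)$ be spreading with $\Q(u_j)$ bounded. For large $T$, put $\varphi(0)=0$ and
\[
 \varphi(y)=\frac\pi2\min\Bigl\{1,\Bigl(\frac{\log\log(2|y|)}T-1\Bigr)_+\Bigr\}.
\]
Summing over edges $\{z,z'\}$ gives
\[
 \Q(u\cos\varphi)+\Q(u\sin\varphi)
 =\Q(u)+2\sum_{\{z,z'\}}\bigl(1-\cos(\varphi(y)-\varphi(y'))\bigr)u(z)u(z').
\]
Along an edge, $|\varphi(y)-\varphi(y')|\le C/(T|y|\log(2|y|))$. Since $\Q\ge0$, Lemma~\ref{lem:log} shows that $v_j=u_j\sin\varphi$ satisfies
\[
 \Q(v_j)\le(1+CT^{-2})\Q(u_j).
\]
The difference $u_j-v_j$ is supported where $|y|$ is bounded in terms of $T$. The same lemma gives $\|u_j-v_j\|_q^q\le C_T\|u_j\|_\infty^{q-2}\Q(u_j)\to0$.

The function $v_j$ vanishes for $|y|<R=\frac12\exp(e^T)$. Let $U_j,p_j$ be associated with $v_j$ by \eqref{eq:spline}. Apply \eqref{eq:scalar} with $b=3$ and $W=c_m|y|^{-2}$ on the supports of $v_j$ and $p_j$. On the cell of $y$ we have $3W/(3-W)\le c_m|\eta|^{-2}+C|y|^{-3}$, so
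\[
 c_m\sum\frac{v_j^2}{|y|^2}\le c_m\int\frac{U_j^2}{|\eta|^2}+C\sum\frac{p_j^2}{|y|^3}+3\|v_j-p_j\|_2^2.
\]
Because $p_j$ is a local average of $v_j$, Lemma~\ref{lem:log} bounds the middle term by $CR^{-1}\log^2(2R)\,\Q(v_j)$. Lemma~\ref{lem:spline} now yields
\[
 \kappa_{m,n}\|U_j\|_q^2+3\|v_j-p_j\|_2^2\le(1+\varepsilon_T)\Q(u_j),
\]
where $\varepsilon_T\to0$ as $T\to\infty$. In particular, $\|v_j-p_j\|_2$ is bounded. By \eqref{eq:norm}, $\liminf_j\|U_j\|_q\ge1$. Let $j\to\infty$ and then $T\to\infty$.
\end{proof}

\subsection{Compactness below the threshold}

Assume $\kb=\kb_{m,n}>0$, allowing also $m=9$. Since $\Q(|u|)\le\Q(u)$, minimizing sequences may be taken nonnegative. They satisfy the Euler--Lagrange equation approximately.

\begin{lemma}\label{lem:euler}
If $0\le u_j\in C_c(\Z^N\setminus\Sigma)$, $\|u_j\|_q=1$ and $\Q(u_j)\to\kb$, then
\[
 -\Delta u_j-c_m|y|^{-2}u_j-\kb\,u_j^{q-1}\longrightarrow0\quad\text{uniformly on }\Z^N\setminus\Sigma.
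\]
\end{lemma}

\begin{proof}
The function $F_j(t)=\Q(u_j+t\delta_z)-\kb\|u_j+t\delta_z\|_q^2$ is nonnegative, and $F_j(0)\to0$. Since $q>2$, its second derivative is bounded on $|t|\le1/2$, uniformly in $j$ and $z$. Hence $F_j'(0)\to0$ uniformly in $z$.
\end{proof}

\begin{proposition}\label{prop:compact}
If $0<\kb_{m,n}<\min\{\Sb_N,\kappa^\infty_{m,n}\}$, then $\kb_{m,n}$ is attained by a nonnegative function.
\end{proposition}

\begin{proof}
Take $u_j$ as in Lemma~\ref{lem:euler}. No subsequence is spreading, so $u_j(z_j)\ge\delta>0$ at some points $z_j=(x_j,y_j)$.

Suppose that $|y_j|\to\infty$ along a subsequence. After a further extraction, $u_j(\cdot+z_j)$ converges pointwise to a function $\phi\ge0$ with
\[
 0<\|\phi\|_q\le1,\qquad -\Delta\phi=\kb\,\phi^{q-1}\quad\text{on }\Z^N.
\]
The right-hand side belongs to $\ell^{q/(q-1)}$. The Riesz representation theorem therefore gives a function $\psi\in\ell^q$, in the completion of $C_c$ for $\E$, with $-\Delta\psi=\kb\,\phi^{q-1}$ and $\E(\psi)=\kb\sum\phi^{q-1}\psi$. The harmonic function $\phi-\psi$ tends to zero, so it vanishes. Thus $\Sb_N\|\phi\|_q^2\le\kb\|\phi\|_q^q$, contrary to $\kb<\Sb_N$.

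Hence $(y_j)$ is bounded. After translation in $x$, a subsequence converges weakly in $\HH$ and pointwise to some $\phi\ge0$ with $0<\|\phi\|_q\le1$. Lemma~\ref{lem:euler} and density give $\Q(\phi)=\kb\|\phi\|_q^q$. Since $\Q(\phi)\ge\kb\|\phi\|_q^2$, we have $\|\phi\|_q=1$, and $\phi$ is an extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The inequality $\kb_{m,n}\le\kappa^\infty_{m,n}$ holds by definition. The rest follows from (A), (B) and Propositions~\ref{prop:spread} and~\ref{prop:compact}.
\end{proof}

\section{The dimensions with an extremal}\label{sec:existence}

The function $u=\delta_0+(2N)^{-1}\sum_{|e|=1}\delta_e$ has energy $2N-1$ and $\|u\|_q>1$. Therefore
\begin{equation}\label{eq:trial}
 \kb_{m,n}\le\Sb_N<2N-1.
\end{equation}
It remains to place the threshold above $2N-1$. The remainder in Stirling's formula is decreasing, which gives
\begin{equation}\label{eq:stirling}
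 \frac{\Gamma(d/2)}{\Gamma(d)}\ge\sqrt2\Bigl(\frac e{2d}\Bigr)^{d/2},
 \qquad\text{and hence}\qquad S_d\ge\frac{\pi e}2(d-2).
\end{equation}

\subsection{Codimension one}

Here the heat kernel is explicit and is bounded by a small multiple of the free kernel.

\begin{proposition}\label{prop:one}
One has $\kappa_{1,n}\ge S_N/1.34$. In particular, $\kappa_{1,n}>2N-1$ for $n\ge3$.
\end{proposition}

\begin{proof}
The Friedrichs realization of $-\partial_\eta^2-1/(4\eta^2)$ on $(0,\infty)$ is unitarily equivalent to the radial Laplacian of $\R^2$. Its heat kernel is
\[
 \frac{\sqrt{\eta\eta'}}{2t}e^{-(\eta^2+\eta'^2)/4t}I_0(\tau),\qquad \tau=\frac{\eta\eta'}{2t}.
\]
Its ratio to the free heat kernel on $\R$ equals
\[
 \sqrt{2\pi\tau}\,e^{-\tau}I_0(\tau)=\frac2{\sqrt\pi}\int_0^1\frac{\sqrt{2\tau}\,e^{-2\tau s^2}}{\sqrt{1-s^2}}\dd s.
\]
Split $(1-s^2)^{-1/2}$ into $1$ and the remainder. The first part contributes at most one. For the second, use $\sqrt{2\tau}\,e^{-2\tau s^2}\le(s\sqrt{2e})^{-1}$ and
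\[
 \int_0^1\bigl((1-s^2)^{-1/2}-1\bigr)\frac{\dd s}s=\log2.
\]
The ratio is thus at most $1+\sqrt{2/(\pi e)}\log2<1.34$.

Multiply by the heat kernel in $\xi$ and integrate in $t$. On each half-space, the Green kernel $G$ of $\qf$ is at most $1.34$ times the free Green kernel of $\R^N$, and the two half-spaces do not interact. For $U\in C_c^\infty(\{\eta\ne0\})$ and $f=|U|^{q-2}U$, the dual Sobolev inequality gives
\[
 \langle U,f\rangle^2\le\qf[U]\,\langle f,Gf\rangle\le\frac{1.34}{S_N}\,\qf[U]\,\|f\|_{q/(q-1)}^2.
\]
This proves the first assertion. For $N=4$ we have $S_4/1.34>7.6$. For $N\ge5$, \eqref{eq:stirling} gives $S_N/1.34>3.18(N-2)>2N-1$.
\end{proof}

\subsection{Codimensions three to eight}

Let $v=v(\xi,r)$ be a finite-energy function on $\R^n\times\R^2$, radial in the second variable. Put
\[
 D=\iint r|\nabla v|^2\dd r\dd\xi,\qquad J=\frac{\pi^{n/2}\Gamma(n/2+1)}{(n+1)!}.
\]
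We use two sharp inequalities:
\begin{align}
 D&\ge n(n+2)(J/2)^{2/(n+2)}\Bigl(\iint r|v|^{2(n+2)/n}\dd r\dd\xi\Bigr)^{n/(n+2)},\label{eq:AT}\\
 D&\ge nJ^{1/(n+1)}\Bigl(\iint|v|^{2(n+1)/n}\dd r\dd\xi\Bigr)^{n/(n+1)}.\label{eq:FMS}
\end{align}
The first is the Sobolev inequality in $\R^{n+2}$. The second is the cylindrical Hardy--Sobolev inequality with weight $1/r$. Its extremals exist by \cite{BT}. By \cite{FMS}, they are, up to symmetries and scalar multiples,
\[
 v_0=\bigl((1+r)^2+|\xi|^2\bigr)^{-n/2}.
\]
The constant in \eqref{eq:FMS} follows from $-\Delta v_0=nr^{-1}v_0^{(n+2)/n}$ in $\R^{n+2}$ and $\iint v_0^{2(n+1)/n}\dd r\dd\xi=J$.

\begin{proposition}\label{prop:holder}
Let $m\ge3$, $\nu=n-m+2\ge0$ and $\omega=|\mathbb S^{m-1}|$. Every compactly supported Lipschitz function $U$ on $\R^N$ satisfies $\qf[U]\ge L_{m,n}\|U\|_q^2$, where
\[
 L_{m,n}^N=\omega^2J^2n^N(n+2)^\nu\Bigl(\frac{n+2}2\Bigr)^{2\nu/n}.
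\]
Moreover, $\kappa_{3,1}=L_{3,1}=\pi$.
\end{proposition}

\begin{proof}
Symmetric decreasing rearrangement in $\eta$ preserves the $L^q$ norm and the Lipschitz property. It does not increase the Dirichlet integral \cite{BS} or decrease the Hardy term. We may therefore write $U=r^{-(m-2)/2}v(\xi,r)\ge0$, with $r=|\eta|$. Then
\[
 \qf[U]=\omega D,\qquad \|U\|_q^q=\omega\iint r^{1-s}v^q\dd r\dd\xi,\qquad s=\frac{2(m-2)}{N-2}\in(0,1].
\]
Since $q=(1-s)\frac{2(n+2)}n+s\frac{2(n+1)}n$, H\"older's inequality bounds the last integral by the integrals in \eqref{eq:AT} and \eqref{eq:FMS}, raised to the powers $1-s$ and $s$. If $\mu_0,\mu_1$ are the constants in those inequalities, we obtain
\[
 \bigl(\qf[U]/\|U\|_q^2\bigr)^N\ge\omega^2\mu_0^{\nu(n+2)/n}\mu_1^{2(m-2)(n+1)/n}=L_{m,n}^N.
\]
For $(m,n)=(3,1)$ we have $\nu=0$, $\omega=4\pi$ and $J=\pi/4$, so $L_{3,1}=\pi$. In this case $s=1$. A line has zero capacity in $\R^3$, so $v_0$ is a limit in energy of smooth cylindrical functions with compact support in $r>0$. Hence $\kappa_{3,1}=\pi$.
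\end{proof}

\begin{corollary}\label{cor:range}
If $3\le m\le8$ and $n\ge(m-1)^2$, then $\kappa_{m,n}>2N-1$.
\end{corollary}

\begin{proof}
By \eqref{eq:stirling}, $J^2\ge(\pi e/2n)^n/(2(n+1)^2)$. Hence $N\log(L_{m,n}/(2N-1))$ is at least
\begin{align*}
 \Phi_m(n)={}&\log\frac{\omega^2}2+m\log n+\nu\log(n+2)-2\log(n+1)\\
 &+n\log\frac{\pi e}2+\frac{2\nu}n\log\frac{n+2}2-N\log(2N-1).
\end{align*}
Regard $n$ as a real variable. The term with coefficient $2\nu/n$ is increasing, and $m/n+\nu/(n+2)\ge1$. Also $n\ge(m-1)^2\ge4(m-2)$ gives $2N-1\le\frac52(n+2)$. Thus
\[
 \Phi_m'(n)\ge\log\frac{\pi e(n+2)}{2(2N-1)}-\frac2{n+1}-\frac1{2N-1}
 \ge\log\frac{\pi e}5-\frac25-\frac1{13}>0.
\]
For $m=3,\dots,8$, direct evaluation shows that $\Phi_m((m-1)^2)$ exceeds, respectively,
\[
 0.18,\quad0.11,\quad0.42,\quad1.4,\quad3.2,\quad5.9.\qedhere
\]
\end{proof}

\subsection{Codimension nine}

Here $c_9<49/4$, and Proposition~\ref{prop:spread} does not apply. It is enough to pass to the continuum in some of the variables parallel to $\Sigma$.

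\begin{proposition}\label{prop:nine}
Let $m=9$, $d=n-14\ge3$ and $\vartheta=23/N$. Then $\kappa^\infty_{9,n}\ge\kb_{9,14}^{\,\vartheta}S_d^{1-\vartheta}$. Consequently, $\kappa^\infty_{9,n}>2N$ for all large $n$.
\end{proposition}

\begin{proof}
Write $\Z^N=\Z^d\times\Z^{23}$, and let $\Q'$ be the form for $(m,n)=(9,14)$. Apply \eqref{eq:spline} in the first $d$ variables only. Put
\[
 X=\int_{\R^d}\|\nabla U(\xi,\cdot)\|_2^2\dd\xi,\qquad Y=\int_{\R^d}\Q'(U(\xi,\cdot))\dd\xi.
\]
Lemma~\ref{lem:spline} and convexity of $\Q'$ give $X+Y+6\|u-p\|_2^2\le\Q(u)$.

The function $A(\xi)=\|U(\xi,\cdot)\|_2$ satisfies $S_d\|A\|_{2d/(d-2)}^2\le X$. Interpolation between $\ell^2$ and $\ell^{46/21}$ gives
\[
 \|U(\xi,\cdot)\|_q^2\le A(\xi)^{2(1-\vartheta)}\bigl(\Q'(U(\xi,\cdot))/\kb_{9,14}\bigr)^\vartheta.
\]
Raise this to the power $q/2$ and integrate. H\"older's inequality with exponents $(N-2)/(d-2)$ and $(N-2)/23$ yields
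\[
 \kb_{9,14}^{\,\vartheta}S_d^{1-\vartheta}\|U\|_q^2\le X^{1-\vartheta}Y^\vartheta\le X+Y.
\]
Along a spreading sequence of bounded energy, \eqref{eq:norm} gives $\liminf\|U\|_q\ge1$. This proves the first assertion. The second follows from $\kb_{9,14}>0$, \eqref{eq:stirling} and $\pi e/2>2$.
\end{proof}

\begin{proof}[Proof of parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main}]
Nonattainment for $(m,n)=(1,2)$ is part of (B). In the stated existence ranges, Propositions~\ref{prop:spread}, \ref{prop:one} and~\ref{prop:nine} and Corollary~\ref{cor:range} give $\kappa^\infty_{m,n}>2N-1$. By (A), (B) and \eqref{eq:trial}, Proposition~\ref{prop:compact} applies.
\end{proof}

\section{The exact constant in dimension four}\label{sec:four}

In this section $(m,n)=(3,1)$, $q=4$ and $c_3=1/4$. We first use the Dirichlet condition to lower the Hardy weight next to the axis. We then show that a violation of the inequality with constant $\pi$ would produce a potential that is small on each slice $\{x\}\times\Z^3$. Finally, the integrated defect transfers such a potential to Euclidean space without loss.

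\subsection{Filling the axis}

Set $w(0)=0$ and $w(y)=\min\{\frac18,\frac1{4|y|^2}\}$ for $y\ne0$. On $C_c(\Z^4)$, with no condition on $\Sigma$, define
\[
 \Q_0(u)=\E(u)-\sum w(y)u(x,y)^2.
\]

\begin{lemma}\label{lem:fill}
Let $0\le u\in C_c(\Z^4\setminus\Sigma)$ and $\sigma(x)=\sum_{|y|=1}u(x,y)$. Define $\widetilde u=u$ off $\Sigma$ and $\widetilde u(x,0)=\sigma(x)/8$. Then $\Q_0(\widetilde u)\le\Q(u)$.
\end{lemma}

\begin{proof}
Write $t(x)=\sigma(x)/8$. The six edges leaving $\Sigma$ at $(x,0)$ change the energy by $6t^2-2t\sigma$. Since $t\ge0$, the edges along $\Sigma$ contribute at most $2\sum t^2$. Thus
\[
 \E(\widetilde u)-\E(u)\le-\frac18\sum_x\sigma(x)^2\le-\frac18\sum_{|y|=1}u^2.
\]
Off the origin, $w$ differs from $1/(4|y|^2)$ only on $|y|=1$, where it is smaller by $1/8$.
\end{proof}

\subsection{The potential of a counterexample}

\begin{lemma}\label{lem:apriori}
Suppose that $\Q_0(u)\ge\pi\|u\|_4^2$ fails for some $u\in C_c(\Z^4)$. Then there is $0\le u\in C_c(\Z^4)$ such that $V=\pi u^2$ satisfies
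\[
 \E(u)<\sum(w+V)u^2,\qquad \|V\|_2=\pi,\qquad \|V\|_\infty\le1.15,\qquad \sup_x\|V(x,\cdot)\|_2\le2.56.
\]
\end{lemma}

\begin{proof}
Minimize $\Q_0$ under the constraint $\|u\|_4=1$, among functions supported in a finite set on which the inequality fails. The minimum $\lambda$ is less than $\pi$, and there is a nonnegative minimizer $u$. This gives the first two assertions. On the finite set, $-\Delta u=wu+\lambda u^3$. Outside it, $-\Delta u\le0$. Hence
\begin{equation}\label{eq:sub}
 -\Delta u\le\Bigl(\frac18+V\Bigr)u\quad\text{on }\Z^4.
\end{equation}

Let $M=\max u\le1$ and $\alpha=\|V\|_\infty=\pi M^2$. By \eqref{eq:sub}, the mean of $u$ over the eight neighbours of a maximum point is at least $(1-(\frac18+\pi)/8)M>0.59M$. Therefore $1\ge(1+8\cdot0.59^4)M^4$, which gives $\alpha<2.25$.

Put $g=u^2$, so that $\|g\|_2=1$. Multiply \eqref{eq:sub} by $u^3$ and sum. The inequality $(s-t)(s^3-t^3)\ge\frac34(s^2-t^2)^2$ and \eqref{eq:fourbound} give
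\[
 \frac34\E(g)\le\frac18+\sum Vg^2\le\frac18+\Bigl(\frac{\sqrt6}8+\frac\alpha6\Bigr)\E(g).
\]
Consequently,
\begin{equation}\label{eq:Eg}
 \Bigl(0.443-\frac\alpha6\Bigr)\E(g)\le\frac18.
\end{equation}
Applying \eqref{eq:fourbound} to a unit point mass gives
\[
 \alpha^2=\pi^2\|g\|_\infty^2\le\pi^2\Bigl(\frac1{S_4}+\frac16\Bigr)\E(g)\le2.607\,\E(g).
\]
Thus $\alpha^2(0.443-\alpha/6)\le0.326$. The left-hand side is log-concave on $[1.15,2.25]$ and exceeds $0.33$ at both endpoints. Hence $\alpha<1.15$, and \eqref{eq:Eg} gives $\E(g)<1/2$.

Finally, let $b(x)=\|g(x,\cdot)\|_2$. Then $\sum b^2=1$ and $\varepsilon=\sum(b(x+1)-b(x))^2\le\E(g)<1/2$. Since $\sum(b(x+1)+b(x))^2=4-\varepsilon$,
\[
 2\max b^2\le\sum_x|b(x+1)^2-b(x)^2|\le\sqrt{\varepsilon(4-\varepsilon)}\le\frac{\sqrt7}2.
\]
It follows that $\|V(x,\cdot)\|_2=\pi b(x)\le\pi(\sqrt7/4)^{1/2}<2.56$.
\end{proof}

\subsection{The integrated defect}

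For a ball $B\subset\R^3$ centred at the origin,
\[
 \int_B\frac{\dd\eta}{4|\eta|^2}=\gamma|B|^{1/3},\qquad \gamma=\Bigl(\frac{3\pi^2}4\Bigr)^{1/3}\in(1.948,1.949).
\]
We compare this mass with sums of $w$. The following two cell estimates suffice.

\begin{lemma}\label{lem:cells}
In $\R^3$ one has $\int_\square|\eta|^{-2}\dd\eta>7.6$, and $\int_{y+\square}|\eta|^{-2}\dd\eta\ge|y|^{-2}$ for $|y|\ge2$.
\end{lemma}

\begin{proof}
Let $X$ be a bounded positive random variable with mean $\mu$, variance $s>0$ and third central moment at most $s/5$. We have
\[
 \frac1X=\frac1\mu-\frac{X-\mu}{\mu^2}+\frac{(X-\mu)^2}{\mu^2X},\qquad
 s^2\le\mathbb E\frac{(X-\mu)^2}X\;\mathbb E\bigl[X(X-\mu)^2\bigr].
\]
Hence
\begin{equation}\label{eq:moment}
 \mathbb E\,X^{-1}\ge\frac1\mu+\frac s{\mu^2(\mu+1/5)}.
\end{equation}

The divergence theorem applied to $\eta/|\eta|^2$ gives $\int_\square|\eta|^{-2}=12\,\mathbb E\,X^{-1}$, where $X=1+t_1^2+t_2^2$ and $(t_1,t_2)$ is uniform on $[0,1]^2$. Here $\mu=5/3$, $s=8/45$, and the third central moment is $32/945$. Formula \eqref{eq:moment} gives $12\,\mathbb E\,X^{-1}>7.61$.

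Next take $X=|\eta|^2$, with $\eta$ uniform on $y+\square$, and put $t=|y|^2\ge4$. Then $\mu=t+\frac14$, $s=\frac t3+\frac1{60}$, and the third central moment is $\frac t{15}+\frac1{1260}$. The right-hand side of \eqref{eq:moment} is at least $1/t$, because $\frac43t^2\ge(t+\frac14)(t+\frac9{20})$.
\end{proof}

The next statement says that the defect of $w$ exceeds the error in \eqref{eq:transfer} on every set.

\begin{proposition}\label{prop:defect}
Let $0\le V\le1.15$ on $\Z^3$, with $\|V\|_2\le2.56$. Put $W=w+V$ and $Z=w+W^2/(6-W)$. For every set $A\subset\Z^3$ with $k$ elements,
\[
 \sum_AZ\le\gamma k^{1/3}.
\]
\end{proposition}

\begin{proof}
We have $W\le1.275$ and $6-W\ge4.725$. For $k=1$, the left-hand side is less than $1/2$.

For $2\le k\le26$, we have $\sum_Aw\le k/8$ and
\[
 \sum_A\frac{W^2}{6-W}\le\frac{(2.56+\sqrt{26}/8)^2}{4.725}<2.17.
\]
The concave function $\gamma k^{1/3}-k/8$ exceeds $2.2$ at $k=2$ and $k=26$. This settles the range $2\le k\le26$.

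Let $k\ge27$. The $26$ largest values of $w$ occur at the nonzero points with $|y|_\infty\le1$, and their sum is $35/12$. To bound $\sum_Aw$, we may assume that $A$ contains these points and omits the origin. The cells of $A\cup\{0\}$ then have total volume $k+1$ and cover $3\square$. By Lemma~\ref{lem:cells}, scaling and rearrangement,
\[
 \sum_Aw\le\frac{35}{12}+\gamma(k+1)^{1/3}-\frac34\cdot7.6\le\gamma k^{1/3}-2.71.
\]
The last step uses $(k+1)^{1/3}-k^{1/3}\le1/27$. Lemma~\ref{lem:cells} and Jensen's inequality also give
\[
 \|w\|_2^2\le\frac{18}{64}+\frac8{144}+\frac1{16}\int_{|\eta|>3/2}\frac{\dd\eta}{|\eta|^4}<0.93^2.
\]
Therefore
\[
 \sum_{\Z^3}\frac{W^2}{6-W}\le\frac{(2.56+0.93)^2}{4.725}<2.58<2.71.\qedhere
\]
\end{proof}

\subsection{The sharp inequality and nonattainment}

\begin{proposition}\label{prop:pi}
Every $u\in C_c(\Z^4)$ satisfies $\Q_0(u)\ge\pi\|u\|_4^2$.
\end{proposition}

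\begin{proof}
Otherwise, take $u$ and $V$ from Lemma~\ref{lem:apriori}. Define $W$ and $Z$ on each slice as in Proposition~\ref{prop:defect}. Let $U\ge0$ be the spline of $u$. Since $\|V\|_2=\pi$, \eqref{eq:transfer} gives
\[
 0>\E(u)-\sum Wu^2\ge\int|\nabla U|^2-\int Z^\square U^2-\pi\|U\|_4^2.
\]

Fix $\xi$. The supremum of $\int_EZ^\square(\xi,\eta)\dd\eta$ over sets of a given volume is a piecewise linear function of that volume, with nodes at the integers. By Proposition~\ref{prop:defect} and concavity, it is at most $\gamma|E|^{1/3}$. Let $U^*$ be the symmetric decreasing rearrangement of $U$ in $\eta$. Applying this bound to the level sets of $U(\xi,\cdot)$ gives
\[
 \int Z^\square U^2\le\int\frac{(U^*)^2}{4|\eta|^2}.
\]
Rearrangement preserves the $L^4$ norm and does not increase the Dirichlet integral. Hence $\qf[U^*]<\pi\|U^*\|_4^2$, contrary to Proposition~\ref{prop:holder}.
\end{proof}

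\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:fill} and Proposition~\ref{prop:pi} show that every nonnegative $u\in C_c(\Z^4\setminus\Sigma)$ satisfies
\begin{equation}\label{eq:improved}
 \Q(u)\ge\pi\Bigl(\|u\|_4^4+8^{-4}\sum_x\sigma(x)^4\Bigr)^{1/2}.
\end{equation}
Thus $\kb_{3,1}\ge\pi$. Theorem~\ref{thm:threshold} and Proposition~\ref{prop:holder} give $\kb_{3,1}\le\kappa_{3,1}=\pi$.

Suppose that $u\in\HH$ is an extremal with $\|u\|_4=1$. Choose normalized, finitely supported functions $u_j\to u$ in $\HH$. Then $(|u_j|)$ is a minimizing sequence and converges pointwise to $|u|$. By \eqref{eq:improved}, $u$ vanishes on $|y|=1$. By Lemma~\ref{lem:euler}, $-\Delta|u|\ge0$ on $\Z^4\setminus\Sigma$. If a nonnegative superharmonic function vanishes at a point, it vanishes at all neighbouring points. Since $\Z^4\setminus\Sigma$ is connected, $u=0$. This contradiction proves (iii).
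\end{proof}

\section{Further problems}\label{sec:further}

The pairs left undecided are those with $3\le m\le8$ and $n<(m-1)^2$, other than $(3,1)$, together with finitely many pairs having $m=9$. In codimension three, only $n=2$ and $n=3$ remain. We do not know whether, for each fixed $m$, the values of $n$ admitting an extremal form a half-line.

By Theorem~\ref{thm:threshold}, nonattainment for $3\le m\le8$ forces $\kb_{m,n}=\kappa_{m,n}$. Our proof of this equality for $(3,1)$ uses the square summability of the Hardy weight on $\Z^3$. That property fails for $m\ge4$, so the defect would have to be measured against a weight. For $m=9$, the exact value of the threshold $\kappa^\infty_{9,n}$ is also open.

\section*{Data availability}
The paper uses no data. All decimal bounds are evaluations of the displayed expressions.

\end{document}
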